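# A short proof of well-posedness for the p-system in a pipe of variable section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo and Marcellini proved that subsonic isentropic flow in a pipe whose section has small variation generates an $L^1$-Lipschitz semigroup. We give a short, self-contained proof that treats smooth and discontinuous sections together. It rests on a scheme in which jumps between steady flows are transported unchanged and Riemann problems are solved only at the times $k\varepsilon$. The stability theory of homogeneous systems is not used. The explicit bound on the variation of the section improves by a factor of at least $2e$.

## 1. Introduction

Consider
$$
(a\rho)_t+(aq)_x=0,\qquad (aq)_t+\big(a\,(q^2/\rho+p(\rho))\big)_x=p(\rho)\,a', \tag{1}
$$
where $a=a(x)$, $p\in C^2$, $p'>0$ and $p''\ge0$. Write $u=(\rho,q)$, $v=q/\rho$, $c=\sqrt{p'}$ and $f(u)=(q,\,qv+p)$. Let $E$ be the energy density and $F=v(E+p)$ its flux. Fix $\bar a>0$ and a state $\bar u$ that is subsonic, $|\bar v|<\bar c$.

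### Previous results

Liu [12] proved global existence away from the sonic state. Amadori, Gosse and Guerra [1] constructed a Lipschitz semigroup for non-resonant balance laws, and Guerra, Marcellini and Schleper [9] allowed unbounded integrable sources.

The main theorem of Colombo and Marcellini [7, Theorem 2.8] gives the semigroup for (1) when $a'\in L^1$. It is derived from the case of piecewise constant $a$ [7, Theorem 2.4], with an explicit leading-order bound on $\mathrm{TV}(a)$. The most general result I know is that of Colombo, Guerra and Holle [6], for $n\times n$ systems with $C^4$ flux and a coefficient of small variation.

These semigroup constructions all follow one plan:

1. Discretize the source into stationary jumps.
2. Run front tracking, with non-physical fronts and interaction estimates at those jumps.
3. Adapt the stability analysis of [3, Chapter 8].
4. Take a second limit to remove the discretization.

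### What is new

The proof below has one approximation and one limit. It does not discretize $a$, and it needs no non-physical fronts, generation counting, perturbation of speeds or compactness argument. The interaction estimates reduce to the Lipschitz continuity of one matrix. The $L^1$ estimate is proved in full, in three short cases.

Apart from basic real analysis, only two classical facts are quoted: the description of shocks and rarefactions of the $p$-system (in Lemma 1) and the Federer–Vol'pert theorem (in Section 6).

The scheme and the bound (3) are new, as far as I know. Several ingredients are borrowed:

- Steady flows as building blocks come from [12], the linear superposition of jumps from LeVeque [11], and the quadratic potential from Glimm [8].
- Weighting a wave by the variation of $a$ ahead of it is as in [1, 7].
- Section 4 combines the weights of Bressan, Liu and Yang [5] with the averaged matrix and characteristic fluxes of Hu and LeFloch [10].
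- Section 6 adapts arguments of Bressan [3, Chapter 9] and of Bressan and De Lellis [4].

### Setting

A *section* is a function $a:\mathbb R\to(\bar a-\Delta,\bar a+\Delta)$ with $\mathrm{TV}(a)<M$ that is absolutely continuous apart from finitely many jumps, called *junctions*. BV functions are taken right-continuous, and $|\cdot|$ is the $\ell^1$ norm.

We use an unknown $w$ for which steady flows are constant. Let $B=v^2/2+\int^\rho p'(r)\,dr/r$ and
$$w=\big(aq-\bar a\bar q,\ B(u)-B(\bar u)\big).$$
The Jacobian with respect to $u$ is $a(v^2-c^2)/\rho\neq0$. So locally $u=\Phi(a,w)$ with $\Phi\in C^2$. We call this the *natural* $\Phi$.

Put $g=\partial_a(f\circ\Phi)$. An *entropy solution* is a function $u=\Phi(a,w)$ that satisfies
$$
u_t+f(u)_x=a'g(a,w),\qquad E(u)_t+F(u)_x\le a'\,\nabla E(u)\cdot g(a,w) \tag{2}
$$
in distributions away from the junctions, and $w(t,x-)=w(t,x+)$ for a.e. $t$ at each junction.

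For the natural $\Phi$, one computes $g=-(q,qv)/a$ and $\nabla E\cdot g=-F/a$. Multiplying by $a$ shows that (2) is equivalent to (1) together with $(aE)_t+(aF)_x\le0$. This is the notion of entropy solution in [7].

The general junction conditions of [7] fit the same setting. They read
$$a^+f(u^+)=a^-f(u^-)+\Sigma(a^-,a^+;u^-).$$
Since $Df(\bar u)$ is invertible, this means $u^+=\mathcal T(a^-,a^+)u^-$ for a nonlinear map $\mathcal T$. Hypotheses (Σ1) and (Σ2) of [7] say that
$$\mathcal T(a,a)=\mathrm{id},\qquad \mathcal T(a^0,a^+)\circ\mathcal T(a^-,a^0)=\mathcal T(a^-,a^+).$$
With $\Phi(a,w)=\mathcal T(\bar a,a)(\bar u+w)$, the junction condition is therefore $w^-=w^+$. If $\Sigma\in C^{1,1}$, then $\Phi\in C^{1,1}$.

Let $\hat\lambda$ exceed the moduli of the characteristic speeds on a ball containing all the states in use. For $I=(x_1,x_2)$ put $I_h=(x_1+\hat\lambda h,\,x_2-\hat\lambda h)$. Given $u$ and a point $(\tau,\xi)$, define two comparison functions:

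- $U^\sharp$ solves the Riemann problem at $\xi$ with states $u(\tau,\xi\pm)$ and constant sections $a(\xi\pm)$.
- $U^\flat$ solves $U_t+Df(u^*)U_x=g^*Da$ with $U(0)=u(\tau)$. Here $u^*$ and $g^*$ are the values of $u$ and $g$ at $(\tau,\xi)$, and $Da$ is the distributional derivative.

The *integral conditions* at time $\tau$ are:

**(i)** For every $\xi$, $\ \int_{|x-\xi|<\hat\lambda h}|u(\tau+h)-U^\sharp(h)|\,dx=o(h)$ as $h\downarrow0$.

**(ii)** For every bounded $I$, every $\xi\in I$ and every $h>0$,
$$\frac1h\int_{I_h}|u(\tau+h)-U^\flat(h)|\,dx\le C\,\omega(I)^2,\qquad \omega(I)=\mathrm{TV}(u(\tau);I)+\mathrm{TV}(a;I).$$

**Theorem.** *Let $\Phi$ be $C^{1,1}$ near $(\bar a,0)$, with $\Phi(\bar a,0)=\bar u$ and $D_w\Phi$ invertible. There are $M,\Delta,\delta,C>0$ such that the following holds for every section $a$. The function $\hat u=\Phi(a,0)$ is a subsonic stationary solution with $|\hat u-\bar u|<\delta$ and $\mathrm{TV}(\hat u)\le C\,\mathrm{TV}(a)$. There is a semigroup $S$ on a domain $\mathcal D\subset\hat u+L^1$ such that:*

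1. *$\mathcal D$ contains every $u\in\hat u+L^1$ with $\mathrm{TV}(u-\hat u)<\delta$.*
2. *$\|S_tu-S_s\tilde u\|_{L^1}\le C(\|u-\tilde u\|_{L^1}+|t-s|)$.*
3. *Orbits are entropy solutions.*
4. *Orbits satisfy (i) and (ii) at every $\tau\ge0$. If $a$ and $u$ are step functions, then for small $t$, $S_tu$ is obtained by gluing Riemann solutions.*
5. *An $L^1$-Lipschitz map $[0,T]\to\mathcal D$ is an orbit if it is an entropy solution. It is also an orbit if, for a.e. $\tau$, it satisfies (i) and satisfies (ii) on intervals without junctions.*

*For the natural $\Phi$, with $\mu=\bar v/\bar c$, one may take any*
$$
M<M_*:=\frac{\bar a\,(1-\mu^2)}{\big|1-\mu^2\,\bar\rho\,c'(\bar\rho)/\bar c\big|}. \tag{3}
$$

### Relation to the statements in [7]

The natural $\Phi$ and continuous $a$ give the main theorem [7, Theorem 2.8], under its own hypotheses and without requiring $a'$ to have compact support. In its uniqueness clause we read "solves" as "is an entropy solution".

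One misprint must be corrected: [7] prints $U^\flat$ without the source term. In that form (ii) fails already for $\hat u$. If $\bar q\ne0$, $a\in C^1$ and $a'(\xi)\neq0$, the left side tends to a quantity of order $|I|$ as $h\to0$, while the right side is $O(|I|^2)$. We include the frozen source, as in [6, 9].

Piecewise constant $a$ gives the auxiliary result [7, Theorem 2.4] for $\Sigma\in C^{1,1}$, with (ii) in the form above. That theorem is printed with $\Sigma\in C^1$, but the bilinear estimates in its proof [7, Lemma 3.2] use bounded second derivatives. I make no claim for merely $C^1$ couplings. The main theorem does not involve $\Sigma$.

For the natural coupling, the bound in [7, (3.8), (3.11)] is at most
$$\frac{\bar a(1-\mu^2)}{2e\,(1+\mu^2\bar\rho c'/\bar c)}\le \frac{M_*}{2e}.$$

**Conventions.** Constants $C$ and $O(\cdot)$ depend only on $p$, $\Phi$, $\bar a$ and $M$. In Sections 2–4, $o(1)$ denotes a quantity that is uniformly small when $(a,w)$ is confined to a small neighbourhood of $(\bar a,0)$. If $i\in\{1,2\}$ is a wave family, $j$ is the other one, and $e_1,e_2$ is the standard basis. For wave strengths, $\sigma^\pm=\max(\pm\sigma,0)$, and likewise for $\beta^\pm$ below. Brackets $[\,\cdot\,]$ denote right value minus left value.

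## 2. Two decompositions of a jump

Fix a value of $a$ and two states $u=\Phi(a,w)$, $\tilde u=\Phi(a,\tilde w)$.

The averaged matrix $\int_0^1Df(u+s(\tilde u-u))\,ds$ has eigenvalues $\lambda_1<0<\lambda_2$, written $\lambda_i(a,w,\tilde w)$. They are symmetric $C^1$ functions of $(u,\tilde u)$. The characteristic polynomial is the average of those of $Df$, so $|\lambda_i|<\hat\lambda$. The eigenvectors are $r_i=(1/\lambda_i,1)$. Define $\beta=\beta(a,w,\tilde w)\in\mathbb R^2$ by
$$
a(\tilde u-u)=\sum_i\beta_ir_i,\qquad\text{so that}\qquad a\big(f(\tilde u)-f(u)\big)=\sum_i\lambda_i\beta_ir_i. \tag{4}
$$

Next, solve the Riemann problem with left state $u$ and right state $\tilde u$. Let $\sigma_i(a,w,\tilde w)$ be the jump of $aq$ across the $i$-wave.

**Lemma 1.** *After a linear change of $w$, the following hold near $(\bar a,0)$.*

*(a) One has $\beta=\mathsf L_\beta\,(\tilde w-w)$ and $\sigma=\mathsf L_\sigma\,(\tilde w-w)$, where the matrices $\mathsf L_\beta,\mathsf L_\sigma$ are Lipschitz in $(a,w,\tilde w)$. They agree when $w=\tilde w$, equal the identity at $(\bar a,0,0)$, and are $C^1$ if $\Phi\in C^2$. Rarefactions have $\sigma_i>0$ and shocks have $\sigma_i<0$.*

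*(b) For any third state $y$, with $\beta=\beta(a,w,\tilde w)$,*
$$\lambda_i(a,y,\tilde w)-\lambda_i(a,y,w)=\gamma\,\beta_i+O(|\beta_j|)\qquad\text{for some }\gamma\in[1/C,C].$$

*Proof.* (a) The classical rarefaction and entropy shock curves give the middle state as
$$v_m=v-\chi(\rho,\rho_m)(\rho_m-\rho)=\tilde v+\chi(\tilde\rho,\rho_m)(\rho_m-\tilde\rho).$$
Here $\chi(\rho,\rho_m)=\langle c/\rho\rangle$ if $\rho_m\le\rho$ (rarefaction), and $\chi(\rho,\rho_m)=\big(\langle p'\rangle/(\rho\rho_m)\big)^{1/2}$ if $\rho_m>\rho$ (shock). The symbol $\langle\cdot\rangle$ is the mean between the two densities.

Both expressions are symmetric, $C^1$, and equal on the diagonal. Hence their gradients agree there, and $\chi\in C^1$. By the implicit function theorem, $\rho_m$ is a $C^1$ function of $(u,\tilde u)$. Moreover
$$u_m-u=(\rho_m-\rho)(1,\ell_1),\qquad \tilde u-u_m=(\tilde\rho-\rho_m)(1,\ell_2),$$
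where $\ell_1=v_m-\rho\chi(\rho,\rho_m)$ and $\ell_2=v_m+\tilde\rho\chi(\tilde\rho,\rho_m)$ are $C^1$ and equal $v\mp c$ when $u=\tilde u$.

This gives the signs of the $\sigma_i$. It also gives $a(\tilde u-u)=\sum_i\sigma_i(1/\ell_i,1)$, which has the same form as (4). Finally, $\tilde u-u$ is the mean of $D_w\Phi$ along a segment, applied to $\tilde w-w$. This yields the two matrices. A linear change of $w$ makes their common value at $(\bar a,0,0)$ the identity.

(b) The derivative of $v\mp c$ along $r_i$ is $(c'+c/\rho)/|\lambda_i|>0$. By symmetry, the derivative of the averaged eigenvalue in one argument, at $(\bar u,\bar u)$, is half of this. Apply the mean value theorem and (4). ∎

### Choice of $M$

Let $K_*$ be the larger of the Lipschitz constants of $\mathsf L_\beta,\mathsf L_\sigma$ with respect to $a$, in operator norm, in the limit as the neighbourhood shrinks. Fix
$$M<1/K_*,\qquad K\in(K_*,1/M),\qquad \theta=1-KM>0.$$
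On a small neighbourhood, Lemma 1(a) gives
$$
|\beta(b,w,\tilde w)-\beta(a,w,\tilde w)|\le K|b-a|\,|\beta(a,w,\tilde w)| \tag{5}
$$
and, with $\sigma=\sigma(a,w,\tilde w)$,
$$
|\mathsf L_\sigma(b,y,\tilde y)(\tilde w-w)-\sigma|\le\big(K|b-a|+C|y-w|+C|\tilde y-\tilde w|\big)|\sigma|. \tag{6}
$$

For the natural $\Phi$ we can compute $K_*$. An infinitesimal jump has $d(aq)=\beta_1+\beta_2$ and $dB=Z(\beta_2-\beta_1)$, where $Z=c/(a\rho)$. So when $w=\tilde w$, both matrices equal
$$\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}+\frac{\bar Z}{2Z}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$
They are $C^1$, so $K_*=|\partial_a\ln Z|$ at $(\bar a,0)$. At fixed $w$ one has $\partial_a\rho=\rho v^2/(a(c^2-v^2))$. This gives $K_*=1/M_*$, which accounts for (3).

### The defect of a jump

Suppose a jump from $w^l$ to $w^r$ is assigned to family $i$ and moves with speed $s=\lambda_i(a,w^l,w^r)$. Its *defect* is
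$$d=|\sigma_j|+(\sigma_i^+)^2,\qquad\sigma=\sigma(a,w^l,w^r).$$

**Lemma 2.** *$[f]-s[u]=O(d)$ and $[F]-s[E]\le Cd$.*

*Proof.* If $\sigma_i\le0$, the two states are within $O(|\sigma_j|)$ of those of an entropy $i$-shock, possibly trivial. For that shock the first expression vanishes and the second is nonpositive. Both are Lipschitz in the states.

If $\sigma_i>0$, then $|[w]|^2\le Cd$. So $\beta_j=\sigma_j+O(|[w]|^2)=O(d)$ by Lemma 1(a), and (4) gives the first claim. The second follows from $[F]-s[E]=\nabla E\cdot([f]-s[u])+O(|[w]|^2)$. ∎

## 3. The scheme

For a small $\delta_0$, let
$$X=\{w:\ \sup|w|\le\delta_0,\ \mathrm{TV}(w)\le\delta_0\}.$$
Fix $\varepsilon>0$ and a step function $w_0\in X$. Step $k$ covers the times $k\varepsilon\le t<(k+1)\varepsilon$.

**Restart.** At time $k\varepsilon$, take each front left by the previous step (for $k=0$, each jump of $w_0$). If it is at $x$, solve the Riemann problem between its two states for the section $a(x)$. Cut the rarefactions into pieces of strength at most $\varepsilon$.

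The resulting waves, in their natural order, are the *particles* of step $k$. A particle $\alpha$ has a family $i_\alpha$, a strength $\sigma_\alpha$, and a jump $z_\alpha\in\mathbb R^2$ of $w$. These stay frozen during the step. Only the positions $x_\alpha(t)$ change, and
$$w(t,x)=w_0(-\infty)+\sum_{x_\alpha(t)\le x}z_\alpha .$$

**Transport.** A *front* is a set $G$ of particles of one family that travel together. At the restart each particle is its own front. The fronts form an ordered list, and the partial sums of the $z_\alpha$ along the list define the states $w^l,w^r$ of each front. An $i$-front moves according to
$$\dot x=\lambda_i(a(x),w^l,w^r).$$
Since $\lambda_i$ stays away from zero, this equation is solved by the quadrature $t=\int dx/\lambda_i$, also where $a$ jumps.

**Meetings.** Put $G^\pm=\sum_{\alpha\in G}\sigma_\alpha^\pm$. Whenever several fronts are at the same point, including at a restart time, do the following with them:

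1. Put the 1-fronts before the 2-fronts, keeping the order within each family.
2. Merge two neighbouring fronts of the same family if their union satisfies $G^+\le2G^-$. Repeat while possible.

Thus
$$
(G^+)^2\le2G^+G^-\quad\text{for every front with more than one particle.} \tag{7}
$$

**Each step is well defined** as long as $V_k=\sum_\alpha|\sigma_\alpha|$ is small. By Lemma 1(a), $z_\alpha=\sigma_\alpha(e_{i_\alpha}+o(1))$. In particular all states satisfy $|w|\le\delta_0+2V_k$.

Suppose two neighbouring $i$-fronts, with states $w^l,w^m,w^r$, have a union with $G^+>2G^-$. Then $\beta(a,w^l,w^r)=(G^+-G^-)(e_i+o(1))$. By Lemma 1(b),
$$\lambda_i(a,w^l,w^m)<\lambda_i(a,w^m,w^r)\quad\text{for every value of }a.$$
By the quadrature formula, such fronts separate if they start together and cannot run into each other.

So all fronts separate after the rule is applied, and each later meeting produces a crossing or a merger. Two particles cross or merge at most once, so a step has finitely many meetings.

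**Lemma 3.** *If $\delta_0$ is small, the scheme is defined for all time. There are numbers $P_k\ge0$ such that*
$$\sup_kV_k+\sum_kP_k\le C\,\mathrm{TV}(w_0),\qquad \sum_Gd_G\le C(P_k+\varepsilon V_k)\ \text{ during step }k.$$
*The restart that ends step $k$ increases the strength of each family at each point by amounts whose sum is at most $P_k$.*

*Proof.* Let $A_1(x)=\mathrm{TV}(a;(-\infty,x])$ and $A_2(x)=\mathrm{TV}(a;[x,\infty))$. These are the variations of $a$ ahead of a 1-particle and of a 2-particle. Call two particles *approaching* if they are a 2-particle listed before a 1-particle, or if they have the same family and at least one is a shock. At the start of step $k$ set
$$H_k=\sum_\alpha|\sigma_\alpha|A_{i_\alpha}(x_\alpha),\qquad Q_k=\sum_{\text{approaching}}|\sigma_\alpha\sigma_{\alpha'}|.$$
Let $\Delta H_k$ be the decrease of the first sum caused by the motion during the step. Let $\Delta Q_k$ be the part of the second sum that comes from pairs that cross or merge during the step.

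*Interaction estimate.* For an $i$-front $G$ at position $x$, at any time in the step or at its end, put
$$\pi_G=\big|\sigma(a(x),w^l,w^r)-(G^+-G^-)e_i\big|=\Big|\sum_{\alpha\in G}\big(\mathsf L_\sigma(a(x),w^l,w^r)z_\alpha-\sigma_\alpha e_i\big)\Big|.$$
The states $w^l,w^r$ differ from the initial states of $\alpha$ only by jumps $z_{\alpha'}$ of other particles that have crossed or joined $\alpha$. So by (6), the term of $\alpha$ has norm at most
$$|\sigma_\alpha|\Big(K\,|a(x)-a(x_\alpha(k\varepsilon))|+C\sum_{\alpha'\text{ crossed or joined }\alpha}|\sigma_{\alpha'}|\Big).$$
The only non-approaching pairs here are pairs of rarefactions in one front. By (7), they are controlled by the approaching pairs in that front. Hence, for a constant $C_1\ge1$,
$$
\sum_G\pi_G\le P_k:=K\,\Delta H_k+C_1\Delta Q_k. \tag{8}
$$
This proves the last assertion of the lemma.

Also $d_G\le C\pi_G+2(G^+)^2$. For a single particle $(G^+)^2\le\varepsilon G^+$, and otherwise (7) applies. This proves the bound on the defects.

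*Summation.* View the restart as three operations.

- Replace each front by one wave of strength $G^+-G^-$. Now $V,H,Q$ are at most $V_k$, $H_k-\Delta H_k$ and $Q_k-\Delta Q_k$.
- Change the two strengths at each front to those of its Riemann solution. By (8), the total change is at most $P_k$.
- Cut the rarefactions. This leaves $V,H,Q$ unchanged.

Therefore
$$V_{k+1}\le V_k+P_k,\qquad H_{k+1}\le H_k-\Delta H_k+MP_k,\qquad Q_{k+1}\le Q_k-\Delta Q_k+(V_k+P_k)P_k.$$
The quantity $\Gamma_k=KH_k+C_1Q_k$ thus satisfies $P_k\le\Gamma_k$ and
$$\Gamma_{k+1}\le\Gamma_k-\big(\theta-C_1(V_k+P_k)\big)P_k .$$
For small $\delta_0$ we have $\Gamma_0\le2V_0\le4\,\mathrm{TV}(w_0)$. Induction now gives $\Gamma_{k+1}\le\Gamma_k-\theta P_k/2$, hence $\sum_kP_k\le2\Gamma_0/\theta$ and $V_k\le V_0+2\Gamma_0/\theta$. ∎

It follows that $\mathrm{TV}(w(t))\le C\,\mathrm{TV}(w_0)$, that $w$ is uniformly $L^1$-Lipschitz in time, and that
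$$
\int_0^T\sum_Gd_G\,dt\le C\varepsilon(1+T). \tag{9}
$$
We also have, for $x<y$,
$$
\int_0^\infty|w(t,y)-w(t,x)|\,dt\le C(y-x). \tag{10}
$$
To see this, consider $\sum_\alpha|\sigma_\alpha|\cdot(\text{length of the part of }[x,y]\text{ ahead of }\alpha)$. It starts at most at $(y-x)V_0$ and gains at most $(y-x)P_k$ at the end of step $k$. Between restarts it decreases at a rate of at least $|w(t,y)-w(t,x)|/C$.

## 4. The $L^1$ estimate

**Lemma 4.** *Let $w,\tilde w$ be two approximate solutions, possibly with different $\varepsilon$ and shifted in time. If $\delta_0$ is small, then for every bounded interval $I$,*
$$\|w(t)-\tilde w(t)\|_{L^1(I_t)}\le C\|w(0)-\tilde w(0)\|_{L^1(I)}+C\int_0^t\sum_Gd_G\,dt',$$
*where $G$ runs over the fronts of both solutions.*

*Proof.* Evaluate $\beta_i$ and $\lambda_i$ at $(a(x),w(t,x),\tilde w(t,x))$.

**Weights.** Let $Y_i^\pm(t,x)$ be the sum of $|\sigma_\alpha|$ over the following particles:

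- the $j$-particles of both solutions that are moving towards $x$;
- for $Y_i^+$, the $i$-particles of $\tilde w$ to the left of $x$ and those of $w$ to the right of $x$;
- for $Y_i^-$, the $i$-particles of $w$ to the left of $x$ and those of $\tilde w$ to the right of $x$.

Let $\Pi(t)$ be the sum of the $P_k$ over all steps, of both solutions, that have not ended by time $t$. Set
$$W_i^\pm=\frac\theta2+KA_i(x)+\kappa\,(Y_i^\pm+\Pi).$$
The large constant $\kappa$ is fixed below. We then take $\delta_0$ so small that $\kappa\delta_0\le1$ and
$$\kappa\Big(\Pi+\sum_{\text{all }\alpha}|\sigma_\alpha|\Big)\le\theta/2.$$
Thus $\theta/2\le W_i^\pm\le1$. No constant $C$ below depends on $\kappa$.

Define a density $\eta$ and a flux $\psi$ by
$$N_i=W_i^+\beta_i^++W_i^-\beta_i^-,\qquad \eta=\frac{N_1}{|\lambda_1|}+\frac{N_2}{|\lambda_2|},\qquad\psi=N_2-N_1 .$$
Then $\eta$ is comparable to $|w-\tilde w|$, and $|\psi|\le\hat\lambda\eta$.

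**At a restart**, the functions $w,\tilde w$ do not change. Each $Y_i^\pm$ gains at most $P_k$, and $\Pi$ loses $P_k$. So $\eta$ does not increase.

**Between fronts**, $\eta$ does not depend on $t$. For $x<y$ with no front between them, (5) gives
$$\psi(y)-\psi(x)\le|\beta(y)-\beta(x)|-K\,\mathrm{TV}(a;[x,y])\,|\beta(x)|\le0.$$
This inequality accounts for the whole effect of the section, junctions included. Together with $|\psi|\le\hat\lambda\eta$ at the ends of $I_t$, it yields for a.e. $t$
$$\frac d{dt}\int_{I_t}\eta\,dx\le\sum_{\text{fronts in }I_t}[\psi-s\eta],$$
where $s$ is the speed of the front.

For a.e. $t$, the section is continuous at every front. Also, for a.e. $t$, coinciding fronts of $w$ and $\tilde w$ have equal speeds, so their jumps can be taken one after the other. It remains to prove $[\psi-s\eta]\le Cd$ at a single front with defect $d$.

**At a front.** Exchanging $w$ and $\tilde w$ leaves $\eta$ and $\psi$ unchanged. So consider an $i$-front $G$ of $\tilde w$, and put $m=G^++G^-$, so that $|[\tilde w]|\le2m$. Superscripts $l,r$ denote values on its two sides. For $n=1,2$ let
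$$\varphi_n=\frac{(\lambda_n-s)\beta_n}{|\lambda_n|},\qquad J_n=\Big[\frac{(\lambda_n-s)N_n}{|\lambda_n|}\Big],\qquad\zeta=m|\varphi^l|+d.$$
Then $[\psi-s\eta]=J_1+J_2$. We claim that
$$
J_n\le-\kappa m|\varphi_n^l|+C\zeta,\qquad n=1,2. \tag{11}
$$
Adding these gives $J_1+J_2\le(2C-\kappa)m|\varphi^l|+2Cd$. So the choice $\kappa=2C$ finishes the proof.

By (4),
$$\sum_n\varphi_n|\lambda_n|r_n=a\big(f(\tilde u)-f(u)-s(\tilde u-u)\big).$$
The right side jumps by $O(d)$, by Lemma 2. The basis vectors $|\lambda_n|r_n$ jump by $O(m)$. Hence
$$
|\varphi^r-\varphi^l|\le C\zeta. \tag{12}
$$

*The family $j$.* The difference $\lambda_j-s$ has the sign of $\lambda_j$ on both sides of the front. Both weights $W_j^\pm$ jump by $-\kappa m\operatorname{sgn}\lambda_j$. So $J_j\le-\kappa m|\varphi_j^l|+|\varphi_j^r-\varphi_j^l|$, and (11) follows from (12).

Since $|\lambda_j-s|\ge1/C$, we also get $|\beta_j^l|+|\beta_j^r|\le C(|\varphi^l|+d)$.

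*The family $i$.* Recall that $s=\lambda_i(a,\tilde w^l,\tilde w^r)$. Lemma 1(b), with $y=\tilde w^l$ and then $y=\tilde w^r$, gives
$$\lambda_i^l-s=-\gamma\beta_i^r+O(|\beta_j^r|),\qquad\lambda_i^r-s=-\gamma'\beta_i^l+O(|\beta_j^l|).$$
Put $\nu=|\beta_i^l|+|\beta_i^r|$. Then, with $\gamma^l,\gamma^r\in[1/C,C]$,
$$
\varphi_i^{l,r}=-\gamma^{l,r}\beta_i^l\beta_i^r+O\big(\nu(|\varphi^l|+d)\big). \tag{13}
$$

*Case 1: $\beta_i^l\beta_i^r\ge0$.* The same weight $W_i^\pm$ is used on both sides, and it jumps by $\pm\kappa m$. By (12),
$$J_i=\pm[W_i^\pm\varphi_i]\le\kappa m\,\varphi_i^l+C\zeta.$$
By (13), $\varphi_i^l\le-|\varphi_i^l|+C\nu(|\varphi^l|+d)$. Since $\kappa\nu\le C\kappa\delta_0\le C$, (11) follows.

In the other two cases $\nu=|[\beta_i]|\le Cm$, so the error term in (13) is $O(\zeta)$.

*Case 2: $\beta_i^l>0>\beta_i^r$.* By (13), $\varphi_i^{l,r}\ge|\varphi_i^{l,r}|-C\zeta$. Therefore
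$$J_i=-(W_i^-)^r\varphi_i^r-(W_i^+)^l\varphi_i^l\le-\frac\theta2|\varphi_i^l|+C\zeta.$$
Since $\kappa m\le\theta/2$, (11) follows.

*Case 3: $\beta_i^l<0<\beta_i^r$.* Let $\sigma=\sigma(a,\tilde w^l,\tilde w^r)$. By Lemma 1(a),
$$\nu=[\beta_i]=\sigma_i+o(1)|\sigma|\le2\sigma_i^++|\sigma_j|.$$
So $|\beta_i^l\beta_i^r|\le\nu^2\le Cd$, and (13) gives $\varphi_i^{l,r}=O(\zeta)$. Both $J_i$ and $\kappa m|\varphi_i^l|$ are then $O(\zeta)$, which proves (11). ∎

## 5. The semigroup: parts 1–3

Given $w_0\in X$, sample it to obtain step functions in $X$, of no greater variation, that converge to it in $L^1_{\rm loc}$. Run the scheme with $\varepsilon\to0$. By Lemma 4 and (9), the approximations are Cauchy in $C([0,T];L^1_{\rm loc})$, and their limit $S_tw_0$ does not depend on the choices made.

The limit is uniformly $L^1$-Lipschitz in $t$, and $S_t0=0$. For every interval $I$, bounded or not,
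$$
\|S_tw_0-S_t\tilde w_0\|_{L^1(I_t)}\le C\|w_0-\tilde w_0\|_{L^1(I)}, \tag{14}
$$
$$
\mathrm{TV}(S_tw_0;I_t)+\sup_{I_t}|S_tw_0-w_0(\xi)|\le C\,\mathrm{TV}(w_0;I)\qquad(\xi\in I). \tag{15}
$$
For $I=\mathbb R$, (15) follows from Lemma 3. For other $I$, extend $w_0|_I$ by its limits at the endpoints and use (14).

If $S_sw_0\in X$, apply Lemma 4 to an approximation from $w_0$, shifted by $s$, and an approximation from $S_sw_0$. This gives $S_tS_sw_0=S_{t+s}w_0$. Hence $S$ is a Lipschitz semigroup on the invariant set
$$\mathcal D=\{w_0\in X\cap L^1:\ S_tw_0\in X\text{ for all }t\ge0\}.$$
By (15), $\mathcal D$ contains every $w_0\in L^1$ with $\mathrm{TV}(w_0)\le\delta_0/C$.

Now identify $w$ with $u=\Phi(a,w)$. The two $L^1$ distances are equivalent. If $y=u-\hat u$, then $w=\mathsf N(a,y)\,y$ with a Lipschitz matrix $\mathsf N$. For $y\in L^1$ we have $\sup|y|\le\mathrm{TV}(y)$, and therefore $\mathrm{TV}(w)\le C\,\mathrm{TV}(y)$. This proves parts 1 and 2 for a suitable $\delta$. The claims about $\hat u$ follow from the Lipschitz continuity of $\Phi$, after decreasing $\Delta$.

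Away from fronts and junctions the approximations are steady flows, so they satisfy (2) with equality. By Lemma 2 and (9), the errors on the fronts tend to zero. So the limit satisfies (2).

Estimate (10) passes to the limit for a.e. $x,y$. Letting $x$ and $y$ tend to a junction from opposite sides gives the junction condition. This proves part 3.

## 6. Integral conditions and uniqueness: parts 4 and 5

In this section $o(\cdot)$ refers to the time increment tending to zero.

### Orbits satisfy (i)

Let $w^\pm=w(\tau,\xi\pm)$ and $a^\pm=a(\xi\pm)$. The solution $U^\sharp$ consists of a 1-wave from $w^-$ to a state $w^m$ for the section $a^-$, and a 2-wave from $w^m$ to $w^+$ for the section $a^+$. Thus $w^m$ is determined by
$$\sigma_2(a^-,w^-,w^m)=0=\sigma_1(a^+,w^m,w^+).$$
By Lemma 1(a), this is a small Lipschitz perturbation of the system $w^m_2=w_2^-$, $w_1^m=w_1^+$. So it has a unique small solution, by the contraction principle. Let $w^\sharp$ be $U^\sharp$ written in the variable $w$, and let $y_0\in X$ be its initial datum.

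Cut the two waves into particles, with rarefactions of strength at most $\varepsilon$. Transport them for a time $h$ without restarting. They never meet. Let $\operatorname{osc}(h)$ be the supremum of $|a(x)-a^\pm|$ over $0<\pm(x-\xi)<\hat\lambda h$; it tends to zero with $h$.

By (6), the total defect of this fan is $O(\varepsilon+\operatorname{osc}(h))$. At time $h$, its $L^1$ distance from $w^\sharp$ is $O(h(\varepsilon+\operatorname{osc}(h)))$. The proof of Lemma 4 applies unchanged to the fan, which contributes nothing to $\Pi$. Letting $\varepsilon\to0$ gives
$$\|S_hy_0-w^\sharp(h)\|_{L^1}\le Ch\operatorname{osc}(h).$$
By (14),
$$\int_{|x-\xi|<\hat\lambda h}|S_hw(\tau)-S_hy_0|\,dx\le C\int_{|x-\xi|<2\hat\lambda h}|w(\tau)-y_0|\,dx=o(h).$$
This proves (i).

If $a$ and $w(\tau)$ are step functions, then $\operatorname{osc}(h)=0$ for small $h$, and $w(\tau)=y_0$ near $\xi$. The gluing statement then follows from (14).

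### Orbits satisfy (ii)

Let $u$ be any $L^1$-Lipschitz entropy solution with values in $\mathcal D$. At a junction, $u_t+f(u)_x$ has an atom of size $[f]=\int_{a^-}^{a^+}g(b,w)\,db$. The difference $z=u(\tau+\cdot)-U^\flat$ vanishes initially and solves
$$z_t+Df(u^*)z_x=-\big(f(u)-Df(u^*)u\big)_x+\big(u_t+f(u)_x-g^*Da\big).$$
Since $Df$ and $g$ are Lipschitz, the right side at time $s$ is a measure whose mass on $I_s$ is at most $C\,\Omega(s)^2$, where
$$\Omega(s)=\mathrm{TV}(a;I)+\mathrm{TV}(w(\tau+s);I_s)+\sup_{I_s}|w(\tau+s)-w(\tau,\xi)|.$$
Diagonalize $Df(u^*)$ and apply Duhamel's formula to the two transport equations. This gives
$$
\int_{I_h}|u(\tau+h)-U^\flat(h)|\,dx\le C\int_0^h\Omega(s)^2\,ds. \tag{16}
$$
For an orbit, (15) gives $\Omega(s)\le C\omega(I)$. This proves (ii) and completes part 4.

### The integral conditions imply uniqueness

Let (ii′) be the weaker form of (ii) in which $I$ contains no junction and the left side is replaced by its $\limsup$ as $h\downarrow0$. Suppose a Lipschitz map $u:[0,T]\to\mathcal D$ satisfies (i) and (ii′) at a.e. $\tau$, and fix such a $\tau$. The orbit starting from $u(\tau)$ satisfies the same conditions, with the same $U^\sharp$ and $U^\flat$.

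Given $\varepsilon>0$, cut $[-R,R]$ at finitely many points, including $\pm R$ and the junctions, into open intervals with $\omega(I)<\varepsilon$. Use (i) at the points and (ii′) on the intervals:
$$\limsup_{h\downarrow0}\frac1h\|u(\tau+h)-S_hu(\tau)\|_{L^1(-R,R)}\le C\sum_I\omega(I)^2\le C\varepsilon .$$
So $u(\tau+h)-S_hu(\tau)=o(h)$ in $L^1_{\rm loc}$. By (14), the Lipschitz function
$$\tau\mapsto\|S_{t-\tau}u(\tau)-S_tu(0)\|_{L^1(-R,R)}$$
has zero right derivative a.e. on $[0,t]$. It vanishes at $\tau=0$, so $u(t)=S_tu(0)$.

### Entropy solutions satisfy (i) and (ii′) at almost every time

Let $u:[0,T]\to\mathcal D$ be a Lipschitz entropy solution. Then $w$ is locally BV in $(t,x)$.

The Federer–Vol'pert theorem [2, Theorem 3.78] says that, outside a set of zero one-dimensional Hausdorff measure, each point is a point of approximate continuity or an approximate jump. At such a point $(\tau,\xi)$, the rescalings $w(\tau+hs,\xi+hx)$ converge in $L^1_{\rm loc}(\mathbb R^2)$ to a function that is constant on each side of a line through the origin.

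The exceptional set projects to a null set of times. So almost every $\tau\in(0,T)$ has the following three properties:

- the rescalings converge in this way for every $\xi$;
- the junction conditions hold at time $\tau$;
- $\tau$ is a Lebesgue point of $\mathcal V_{I'}(t)=\mathrm{TV}(w(t);I')$ for every open interval $I'$ with rational endpoints.

The functions $\mathcal V_{I'}$ are bounded and lower semicontinuous, hence measurable. Fix such a $\tau$.

*Condition (i).* The rescalings are uniformly $L^1$-Lipschitz in $s$, so they converge in $L^1_{\rm loc}(\mathbb R)$ for each $s$. Hence the limit does not jump across $s=0$, and its two values are $w(\tau,\xi\pm)$.

At a junction these values are equal, and the limit is constant. Elsewhere, the rescaled source $ha'(\xi+hx)g$ tends to zero in $L^1_{\rm loc}$, so the limit is a constant or a single entropy shock of the $p$-system. In each case the limit is $w^\sharp$. Convergence at $s=1$ is (i).

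*Condition (ii′).* Let $I=(x_1,x_2)$, and let $b$ be the sum of the sizes of the jumps of $w(\tau)$ at $x_1$ and $x_2$. Given $\varepsilon>0$, choose a rational interval $I'\supset[x_1,x_2]$ with
$$\mathcal V_{I'}(\tau)\le\mathrm{TV}(w(\tau);I)+b+\varepsilon.$$
By (i) and lower semicontinuity of the variation, $w(\tau+s)$ has variation at least $b-o(1)$ on the two intervals $|x-x_n|<\hat\lambda s$, $n=1,2$. For small $s$ these lie in $I'\setminus I_s$. Therefore
$$\mathrm{TV}(w(\tau+s);I_s)\le\mathrm{TV}(w(\tau);I)+\varepsilon+|\mathcal V_{I'}(\tau+s)-\mathcal V_{I'}(\tau)|+o(1).$$
By $L^1$ continuity in time,
$$\sup_{I_s}|w(\tau+s)-w(\tau,\xi)|\le\mathrm{TV}(w(\tau+s);I_s)+\mathrm{TV}(w(\tau);I)+o(1).$$
Since $\tau$ is a Lebesgue point of the bounded function $\mathcal V_{I'}$,
$$\limsup_{h\downarrow0}\frac1h\int_0^h\Omega(s)^2\,ds\le C(\omega(I)+\varepsilon)^2.$$
Letting $\varepsilon\to0$ and using (16) gives (ii′). This proves part 5 and completes the proof of the theorem. ∎

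## References

1. D. Amadori, L. Gosse, G. Guerra, Global BV entropy solutions and uniqueness for hyperbolic systems of balance laws, *Arch. Ration. Mech. Anal.* 162 (2002), 327–366.
2. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
3. A. Bressan, *Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem*, Oxford University Press, 2000.
4. A. Bressan, C. De Lellis, A remark on the uniqueness of solutions to hyperbolic conservation laws, *Arch. Ration. Mech. Anal.* 247 (2023); arXiv:2305.17203.
5. A. Bressan, T.-P. Liu, T. Yang, $L^1$ stability estimates for $n\times n$ conservation laws, *Arch. Ration. Mech. Anal.* 149 (1999), 1–22.
6. R. M. Colombo, G. Guerra, Y. Holle, Well posedness and characterization of solutions to non conservative products in non homogeneous fluid dynamics equations, *J. Dynam. Differential Equations* 37 (2025), 115–148; arXiv:2304.00587.
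7. R. M. Colombo, F. Marcellini, Smooth and discontinuous junctions in the $p$-system, *J. Math. Anal. Appl.* 361 (2010), 440–456; arXiv:0909.1980. Numbering follows the arXiv version.
8. J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, *Comm. Pure Appl. Math.* 18 (1965), 697–715.
9. G. Guerra, F. Marcellini, V. Schleper, Balance laws with integrable unbounded sources, *SIAM J. Math. Anal.* 41 (2009), 1164–1189; arXiv:0809.2664.
10. J. Hu, P. G. LeFloch, $L^1$ continuous dependence property for systems of conservation laws, *Arch. Ration. Mech. Anal.* 151 (2000), 45–93.
11. R. J. LeVeque, A large time step generalization of Godunov's method for systems of conservation laws, *SIAM J. Numer. Anal.* 22 (1985), 1051–1073.
12. T.-P. Liu, Quasilinear hyperbolic systems, *Comm. Math. Phys.* 68 (1979), 141–172.
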